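\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{criterion}{Criterion (A)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\EV}{\mathbf{EV}}
\newcommand{\ACom}{\mathbf{ACom}}
\newcommand{\Lang}[1]{\mathcal{L}(#1)}
\newcommand{\St}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{On the Join of Varieties of Monoids with $\LI$:\\
Cancellation, Finite Bases and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

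\begin{abstract}
Grosshans proved that the join of a variety of finite monoids $\V$ with the
variety $\LI$ of finite locally trivial semigroups coincides with the class of
essentially-$\V$ stamps exactly when $\V$ meets a certain criterion. Identities
for $\V$ then yield identities for $\V\vee\LI$. We show that the criterion holds
if and only if each language of $\V$ is, for all words $x$ and $y$, a quotient
$x^{-1}Ky^{-1}$ of a language of $\V$, and if and only if letters can be
cancelled from the identities of $\V$. This answers a question of Grosshans.

We then show that no finite or effective translation of identities can cover all
varieties. Some finitely based $\V$ has a join with $\LI$ that is not finitely
based. Another one, defined by a single identity between words, has an
undecidable join with $\LI$, and indeed with every non-nilpotent subvariety of
$\LI$. Finally, the criterion itself is undecidable for varieties given by
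finitely many $\omega$-identities.
\end{abstract}

\section{Introduction}

Algebraic automata theory studies a class of regular languages through the
finite monoids or semigroups that recognise its members. Two problems drive much
of the subject: to \emph{characterise} the class, and to \emph{decide} whether a
given language belongs to it. By the theorems of Eilenberg~\cite{Eilenberg} and
Reiterman~\cite{Reiterman}, a class with suitable closure properties corresponds
to a variety of finite monoids or semigroups, and such a variety is defined by
profinite identities. A finite list of identities that can be evaluated
effectively solves both problems at once.

Running two automata in parallel leads to the \emph{join} $\V\vee\W$, the
smallest variety containing $\V$ and $\W$. Joins can behave badly. Albert,
Baldinger and Rhodes~\cite{ABR} found a finitely based variety of semigroups
whose join with the variety of commutative semigroups is undecidable. Auinger and
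Steinberg~\cite{AS} found a decidable variety of groups whose join with the
variety of aperiodic semigroups is undecidable. One could hope for better when
$\W$ is the variety $\LI$ of locally trivial semigroups, which only adds the
ability to read a prefix and a suffix of bounded length. Many joins with $\LI$
have indeed been computed (see e.g.~\cite{Zeitoun,Costa,Grosshans}).

The general tool for these computations is the operator $U$ that turns each
identity $u=v$ into
\[
  x^\omega y\,u\,z t^\omega = x^\omega y\,v\,z t^\omega ,
\]
where $x,y,z,t$ are new variables. Costa~\cite{Costa} showed that it produces a
basis of $\V\vee\LI$ when $\V$ has a cancellation property.
Grosshans~\cite{Grosshans} showed that, for a variety of monoids $\V$, it always
produces a basis of the class $\EV$ of essentially-$\V$ stamps of~\cite{GMS}. His
main result is that $\EV$ coincides with $\V\vee\LI$ if and only if $\V$
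satisfies a condition called criterion~(A). He left two questions. The first is
to understand which varieties satisfy the criterion. The second is whether it is
equivalent to a simple sufficient condition on quotients that he uses in all his
applications. Behind both lies the problem of passing from a basis of $\V$ to a
basis of $\V\vee\LI$ with no hypothesis on $\V$.

We prove four results.
\begin{enumerate}
\item Criterion~(A) is equivalent to the condition on quotients, and also to
  letter cancellativity of $\V$ (Theorem~\ref{thm:main}). This answers the second
  question positively and gives an algebraic answer to the first.
\item The join with $\LI$ does not preserve the existence of a finite basis, even
  if arbitrary profinite identities are allowed (Theorem~\ref{thm:nfb}).
\item The join with $\LI$ does not preserve decidability. There is a variety of
  monoids $\V$, defined by one identity between words, such that $\V\vee\W$ is
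  undecidable for every non-nilpotent variety $\W\subseteq\LI$. The same is true
  of the variety of $\mathcal J$-trivial members of $\V$
  (Theorem~\ref{thm:join}).
\item No algorithm decides whether the variety defined by a given finite set of
  $\omega$-identities satisfies criterion~(A) (Theorem~\ref{thm:criterion}). So
  the first question has no algorithmic answer.
\end{enumerate}
In the third result, $\W$ may be as small as the variety generated by the
two-element left zero semigroup. Being allowed to read the first letter of a word
is thus enough to destroy decidability. We know of no earlier example of a
decidable variety whose join with $\LI$ is undecidable.

Let us say what is borrowed. In the first result, the sufficiency of the
condition on quotients is in~\cite{Grosshans}, and the use of cancellation as a
sufficient condition is Costa's. Our contribution is their necessity. Almeida and
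Kl\'ima~\cite[Proposition~2.5]{AK} characterised right letter cancellativity by a
closure property of languages for the varieties that contain the right zero
semigroups, while Theorem~\ref{thm:main} needs no such containment. The proof of
the second result uses the monoid of factors of a word, in the tradition of
Perkins~\cite{Perkins}. For the last two, the simulation of computations by
semigroup identities goes back to Murski\u\i~\cite{Murskii}, and undecidability
results for finite semigroups to Gurevich~\cite{Gurevich} and to~\cite{ABR}
(see~\cite{KS} for a survey). We use Minsky's machines~\cite{Minsky} in an
arithmetic form similar to Conway's~\cite{Conway}, and we make them reversible by
recording their history, as Bennett did~\cite{Bennett}.

\paragraph{Organisation of the article.}
Section~\ref{sec:prelim} fixes the notation and states what we use
from~\cite{Grosshans}. Sections~\ref{sec:cancel} and~\ref{sec:nfb} prove the
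first two results. Section~\ref{sec:machine} builds identities that simulate a
machine, and Section~\ref{sec:applications} applies them to obtain the last two.
Two routine proofs are deferred to the appendix.

\section{Preliminaries}
\label{sec:prelim}

General background can be found in~\cite{Almeida,Eilenberg,Pin}.

\paragraph{Words and languages.}
Alphabets are finite and non-empty. We write $\varepsilon$ for the empty word and
$|w|_a$ for the number of occurrences of the letter $a$ in $w$. If $|w|<k$, the
prefix and the suffix of length $k$ of $w$ are by convention $w$ itself. For
$L\subseteq\Sigma^*$ we set $x^{-1}Ly^{-1}=\{w\mid xwy\in L\}$. We denote the
syntactic morphism of $L$ by $\eta_L$, so that $\eta_L(\Sigma^*)$ is its
syntactic monoid and $\eta_L(\Sigma^+)$ its syntactic semigroup. A morphism
between free monoids is \emph{non-erasing} if it sends no letter to
$\varepsilon$.

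\paragraph{Varieties and stamps.}
A \emph{variety} of monoids or semigroups is a non-empty class of finite monoids
or semigroups closed under finite products and division. It is \emph{decidable}
if membership in it can be decided from a multiplication table. A \emph{stamp} is
a morphism $\varphi$ from a free monoid $\Sigma^*$ onto a finite monoid. For a
variety of monoids $\V$, let $\St\V$ be the class of stamps with
$\varphi(\Sigma^*)\in\V$. For a variety of semigroups $\V$, let it be the class
of those with $\varphi(\Sigma^+)\in\V$. In both cases $\Lang\V$ is the class of
languages $L$ with $\eta_L\in\St\V$, and $\Lang\V(\Sigma)$ is the set of those
over $\Sigma$.

For a variety of monoids, $\Lang\V$ is closed under Boolean operations, quotients
and inverses of all morphisms, erasing or not. By Simon's theorem~\cite{Simon},
the languages of the variety $\J$ of $\mathcal J$-trivial monoids are the Boolean
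combinations of languages $\Sigma^*a_1\Sigma^*\cdots a_n\Sigma^*$ with
$a_1,\dots,a_n\in\Sigma$.

\paragraph{Identities.}
The free profinite monoid $\widehat{X^*}$ is a compact metric monoid in which
$X^*$ is dense. Each morphism $\varphi$ from $X^*$ to a finite monoid $M$ has a
unique continuous extension $\widehat\varphi$ to $\widehat{X^*}$, and
$\widehat\varphi(u^\omega)$ is the idempotent power of $\widehat\varphi(u)$. An
\emph{identity} is a formal equality $u=v$ with $u,v\in\widehat{X^*}$. The monoid
$M$ \emph{satisfies} it if $\widehat\varphi(u)=\widehat\varphi(v)$ for all
$\varphi\colon X^*\to M$. Satisfaction in semigroups is defined in the same way
for non-empty $u,v$. A \emph{basis} of a variety is a set of identities defining
it. A stamp $\varphi\colon\Sigma^*\to M$ \emph{ne-satisfies} $u=v$ if
$\widehat{\varphi\theta}(u)=\widehat{\varphi\theta}(v)$ for all non-erasing
$\theta\colon X^*\to\Sigma^*$, and a set of identities \emph{ne-defines} the
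class of stamps that ne-satisfy all of them.

We speak of a \emph{word identity} when $u,v\in X^*$, and of an
\emph{$\omega$-identity} when $u$ and $v$ are built from words by products and
$\omega$-powers. The syntactic monoid of $L\subseteq\Sigma^*$ satisfies a word
identity $u=v$ if and only if
\begin{equation}\label{eq:synt}
  p\,\theta(u)\,s\in L\iff p\,\theta(v)\,s\in L
\end{equation}
for all $p,s\in\Sigma^*$ and all morphisms $\theta\colon X^*\to\Sigma^*$.

\paragraph{The join with $\LI$ and essentially-$\V$ stamps.}
The variety of semigroups $\LI$ is defined by $x^\omega yx^\omega=x^\omega$. Its
languages are those in which membership is determined by the prefix and the
suffix of some fixed length. For a variety of monoids $\V$ and a variety of
semigroups $\W$, the join $\V\vee\W$ consists of the semigroups dividing some
$M\times S$ with $M\in\V$ and $S\in\W$.

Let $\varphi$ be a stamp on $\Sigma^*$, and let $s\geq1$ be least such that
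$\varphi(\Sigma^s)=\varphi(\Sigma^{2s})$. The stamp is \emph{essentially-$\V$} if
there is $\mu\in\St\V$ on $\Sigma^*$ such that $\mu(u)=\mu(v)$ implies
$\varphi(xuy)=\varphi(xvy)$ for all $x,y\in\Sigma^s$. These stamps form the class
$\EV$.

\begin{criterion}
For every alphabet $\Sigma$, every $L\in\Lang\V(\Sigma)$ and all
$x,y\in\Sigma^*$, the language $xLy$ is in $\Lang{\V\vee\LI}$.
\end{criterion}

\begin{theorem}[{Grosshans~\cite[Sections 2--4]{Grosshans}}]\label{thm:known}
Let $\V$ be a variety of monoids.
\begin{enumerate}
\item $\Lang{\V\vee\LI}(\Sigma)$ is the Boolean closure of
  $\Lang\V(\Sigma)\cup\Lang\LI(\Sigma)$.
\item If $E$ ne-defines $\St\V$, then $U(E)$ ne-defines $\EV$.
\item $\St{\V\vee\LI}\subseteq\EV$, with equality if and only if $\V$ satisfies
  criterion~(A).
\end{enumerate}
\end{theorem}

We use the first item in the following form. A language $L\subseteq\Sigma^*$ is
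in $\Lang{\V\vee\LI}$ if and only if it has a \emph{witness} $(\mu,k)$. This is a
morphism $\mu$ from $\Sigma^*$ to a monoid of $\V$ and an integer $k\geq1$ such
that membership of a word $w$ in $L$ is determined by $\mu(w)$ together with the
prefix and the suffix of length $k$ of $w$.

\section{Cancellation and the join of $\V$ and $\LI$}
\label{sec:cancel}

In this section we characterise criterion~(A) by two conditions on $\V$ alone.

\begin{definition}
A variety of monoids $\V$ is \emph{letter cancellative} if the following holds
for every alphabet $\Sigma$, every $a\in\Sigma$ and all
$u,v\in\widehat{\Sigma^*}$: whenever $\V$ satisfies $au=av$ or $ua=va$, it
satisfies $u=v$.
\end{definition}

Note that the letter $a$ may occur in $u$ and $v$.

\begin{theorem}\label{thm:main}
For a variety of monoids $\V$, the following are equivalent.
\begin{enumerate}
\item $\St{\V\vee\LI}=\EV$.
\item $\V$ satisfies criterion~(A).
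\item For every alphabet $\Sigma$, every $L\in\Lang\V(\Sigma)$ and all
  $x,y\in\Sigma^*$, there is $K\in\Lang\V(\Sigma)$ such that $L=x^{-1}Ky^{-1}$.
\item $\V$ is letter cancellative.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by Theorem~\ref{thm:known}. Item 3 implies item 2,
because $L=x^{-1}Ky^{-1}$ gives $xLy=K\cap x\Sigma^*y$.

Since quotients compose, item 3 is equivalent to its special case in which $xy$
is a single letter $a$. In each of the remaining implications we treat the left
side, that is $x=a$ and $y=\varepsilon$. The right side is symmetric.

\step{From 2 to 3.}
The idea is to pad words with a neutral letter, so that their prefixes and
suffixes carry no information. Let $L\in\Lang\V(\Sigma)$ and $a\in\Sigma$. Take a
letter $c\notin\Sigma$ and put $\Gamma=\Sigma\cup\{c\}$. Let
$L'\subseteq\Gamma^*$ be the inverse image of $L$ under the morphism that erases
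$c$. Then $L'\in\Lang\V$, so $aL'$ has a witness $(\mu,k)$ by criterion~(A).

Define $\sigma\colon\Sigma^*\to\Gamma^*$ by $\sigma(b)=bc^k$ for every
$b\in\Sigma$, and let $\nu=\mu\sigma$. For each $w\in\Sigma^*$, the word
$\sigma(aw)=ac^k\sigma(w)$ begins with $ac^k$ and ends with $c^k$. It belongs to
$aL'$ if and only if $w\in L$. Hence $\nu(aw)$ alone determines whether $w\in L$.
The language $K=\nu^{-1}(\nu(aL))$ is in $\Lang\V(\Sigma)$, and we have just
shown that $a^{-1}K=L$.

\step{From 3 to 4.}
Suppose that $\V$ satisfies $au=av$, and let $\varphi\colon\Sigma^*\to M$ be a
morphism with $M\in\V$. Put $L=\varphi^{-1}(\widehat\varphi(u))$ and take
$K\in\Lang\V(\Sigma)$ with $a^{-1}K=L$. By density, there is a word $u'$ with the
same images as $u$ under $\widehat\varphi$ and $\widehat{\eta_K}$, and likewise a
word $v'$ for $v$. We have $u'\in L$, so $au'\in K$. The syntactic monoid of $K$
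satisfies $au=av$, so $\eta_K(au')=\eta_K(av')$ and $av'\in K$. Thus $v'\in L$,
which means that $\widehat\varphi(v)=\widehat\varphi(u)$.

\step{From 4 to 3.}
Suppose that $L\in\Lang\V(\Sigma)$ is not of the form $a^{-1}K$ with
$K\in\Lang\V(\Sigma)$. List the stamps of $\St\V$ on $\Sigma^*$, up to
isomorphism and possibly with repetitions, as $\mu_1,\mu_2,\dots$, and put
$\nu_n=\mu_1\times\dots\times\mu_n$. The language $a^{-1}\nu_n^{-1}(\nu_n(aL))$
contains $L$, and by assumption it does so strictly. So there are $u_n\in L$ and
$v_n\notin L$ with $\nu_n(au_n)=\nu_n(av_n)$. By compactness, a subsequence of
$(u_n,v_n)_n$ converges to a pair $(u,v)$. Then
$\widehat{\mu_i}(au)=\widehat{\mu_i}(av)$ for every $i$, so $\V$ satisfies
$au=av$. But $\widehat{\eta_L}(u)\in\eta_L(L)$ and
$\widehat{\eta_L}(v)\notin\eta_L(L)$, so $\V$ does not satisfy $u=v$.
\end{proof}

The one variety shown in~\cite{Grosshans} to fail the criterion is that of
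idempotent and commutative monoids. Theorem~\ref{thm:main} puts this example in a
large family and settles the commutative case. We write $\ACom$ for the variety
of aperiodic commutative monoids.

\begin{corollary}\label{cor:structure}
\leavevmode
\begin{enumerate}
\item The join of any family of varieties satisfying criterion~(A) satisfies it.
\item A variety satisfying criterion~(A) consists of groups or contains $\ACom$.
  In particular, if $\V$ satisfies $x^nx^\omega=x^n$ for some $n$, for instance
  if it is generated by one monoid or consists of completely regular monoids,
  then $\V$ satisfies criterion~(A) if and only if it consists of groups.
\item A variety of commutative monoids satisfies criterion~(A) if and only if it
  consists of groups or contains $\ACom$.
\end{enumerate}
\end{corollary}

\begin{proof}
The identities of a join are those common to all its terms, so joins preserve
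letter cancellativity. This proves item 1.

Varieties of groups are clearly letter cancellative. Suppose that $\V$ satisfies
criterion~(A) and contains a monoid that is not a group. This monoid has an
idempotent other than $1$, so it recognises $\{\varepsilon\}\subseteq a^*$. For
each $n$, we get $K\in\Lang\V(\{a\})$ with $(a^n)^{-1}K=\{\varepsilon\}$. The
longest word of $K$ is $a^n$, so its syntactic monoid is $\{1,a,\dots,a^n,0\}$,
which does not satisfy $x^nx^\omega=x^n$. These monoids generate $\ACom$, since a
finite commutative monoid is a quotient of the product of its cyclic submonoids.
This proves item 2.

The variety $\ACom$ satisfies an identity exactly when each letter has the same
number of occurrences, in $\N\cup\{\infty\}$, on both sides. It is therefore
letter cancellative. A finite cyclic monoid embeds in the product of two of its
quotients, one aperiodic and one a group. So a commutative variety containing
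$\ACom$ is the join of $\ACom$ and a variety of groups, and item 3 follows from
items 1 and 2.
\end{proof}

\section{Finite bases and the join of $\V$ and $\LI$}
\label{sec:nfb}

When criterion~(A) fails, one may look for another way to turn a finite basis of
$\V$ into a finite basis of $\V\vee\LI$. We show that the latter need not exist.

Let $M=\{1,a,b,ab,ba,aba,0\}$ be the syntactic monoid of $\{aba\}$. It satisfies
\begin{equation}\label{eq:two}
  x^2=x^3\qquad\text{and}\qquad xy\,z\,x\,t\,y=yx\,z\,x\,t\,y .
\end{equation}
Indeed, every element other than $1$ has square $0$. The second identity is
trivial if $x$ or $y$ is sent to $1$, and otherwise both of its sides evaluate to
$0$.

\begin{theorem}\label{thm:nfb}
Let $\V$ be a variety of monoids that contains $M$ and satisfies~\eqref{eq:two},
such as the variety defined by~\eqref{eq:two} or the variety generated by $M$.
Then $\V\vee\LI$ has no basis of identities in a bounded number of variables. In
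particular, it has no finite basis.
\end{theorem}

\begin{proof}
For each $k\geq3$, we construct a semigroup $S\notin\V\vee\LI$ whose
subsemigroups with at most $k-2$ generators all belong to $\V\vee\LI$. Such a
semigroup satisfies every identity of $\V\vee\LI$ in at most $k-2$ variables, so
this proves the theorem.

For distinct letters $\gamma,\delta$ of an alphabet, let $P(\gamma,\delta)$ be
the set of words that become $\gamma\delta\gamma$ when all other letters are
erased. This language is recognised by $M$. Over
$\Sigma=\{a,d,b_1,\dots,b_k,c_1,\dots,c_k\}$, put $B=b_1\cdots b_k$ and
\[
  K=\bigcap_{i=1}^{k}P(b_i,c_i)\ \setminus\ \bigcup_{i=1}^{k-1}P(b_i,c_{i+1}),
  \qquad
  L=\{w\in aB\Sigma^*\cap K\mid |w|_a=2\}.
\]
Let $S$ be the syntactic semigroup of $L$.

In a word of $L$, each $b_i$ occurs twice and each $c_i$ once. For $i<k$, the
letter $c_{i+1}$ comes after the second $b_i$ and before the second $b_{i+1}$.
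Consequently,
\begin{equation}\label{eq:once}
  \text{each factor $b_ib_{i+1}$ occurs exactly once in each word of $L$.}
\end{equation}

\step{The semigroup $S$ is not in $\V\vee\LI$.}
Let $C=c_1b_1c_2b_2\cdots c_kb_k$. For $n\geq1$, consider
\[
  w_1=aBd^n\,a\,Cd^n\in L\qquad\text{and}\qquad w_2=aBd^n\,aa\,Cd^n\notin L .
\]
Every letter of $Bd^n$ occurs again in $Cd^n$. So the second identity
in~\eqref{eq:two} moves the initial $a$ across $Bd^n$, one letter at a time. This
turns $w_1$ into $Bd^na^2Cd^n$ and $w_2$ into $Bd^na^3Cd^n$. By the first
identity, $\V$ satisfies $w_1=w_2$. These two words also have the same prefix and
suffix of length $n$. As $n$ is arbitrary, $L$ has no witness.

\step{Subsemigroups with few generators are in $\V\vee\LI$.}
A subsemigroup with at most $k-2$ generators has the form
$T=\eta_L(\theta(\Gamma^+))$, where $|\Gamma|\leq k-2$ and
$\theta\colon\Gamma^*\to\Sigma^*$ is non-erasing. For $u,v\in\Gamma^+$, write
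$u\equiv v$ if $u$ and $v$ have the same prefix of length $k+1$ and the same
image under every morphism $\Gamma^*\to M$. This is a congruence. Its quotient
embeds in the product of a semigroup of $\LI$ and a finite power of $M$, so it
lies in $\V\vee\LI$. It is thus enough to show that $u\equiv v$ implies
$\eta_L(\theta(u))=\eta_L(\theta(v))$.

Let $u\equiv v$, and let $p,s\in\Sigma^*$ be such that $w=p\theta(u)s\in L$. By
symmetry, we only have to prove that $w'=p\theta(v)s\in L$. The words $w$ and
$w'$ have the same prefix of length $k+1$ and the same image under every morphism
to $M$. Hence $w'\in aB\Sigma^*\cap K$. To obtain $|w'|_a=2$, we show that
$|v|_\gamma=|u|_\gamma$ for every $\gamma\in\Gamma$ whose image contains $a$.
Such a letter occurs at most twice in $u$. If $|u|_\gamma\leq1$, the equality
follows by sending $\gamma$ to $a\in M$ and the other letters to $1$.

Suppose that $|u|_\gamma=2$. Each of the two copies of $\theta(\gamma)$ then
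contains one of the two letters $a$ of $w$. Since $w$ begins with $a$, the word
$p$ is empty, $u$ begins with $\gamma$, and $\theta(\gamma)$ begins with $a$. In
particular, the second copy of $\theta(\gamma)$ starts after the prefix $aB$.

Cut $\theta(u)$ into the images of the letters of $u$. The $k-1$ distinct letters
$b_2,\dots,b_k$ of the prefix $aB$ cannot all begin a piece, as $|\Gamma|<k-1$.
So some factor $b_ib_{i+1}$ of this prefix lies within the image of a single
letter $\delta$, located before the second $\gamma$. By~\eqref{eq:once}, $\delta$
occurs only once in $u$. Therefore $\delta\neq\gamma$ and
$u\in P(\gamma,\delta)$. It follows that $v\in P(\gamma,\delta)$, and so
$|v|_\gamma=2$.
\end{proof}

\section{Simulating a machine with identities}
\label{sec:machine}

We now prepare the undecidability results. Our machine is a piecewise affine map
on the integers. The next lemma is a standard consequence of Minsky's theorem,
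and we derive it in the appendix.

\begin{lemma}\label{lem:minsky}
There are an integer $d\geq1$, a set $R\subseteq\{0,\dots,d-1\}$ and integers
$q_r\geq1$ and $c_r\geq0$ for $r\in R$ with the following property. If $f$ is the
partial function on $\N$ given by
\[
  f(d\nu+r)=q_r\nu+c_r\qquad(\nu\in\N,\ r\in R),
\]
then the set $H=\{n\in\N\mid f^t(n)\text{ is undefined for some }t\}$ is
undecidable.
\end{lemma}

We fix such data, and add a second coordinate that records the history of the
computation. Define a partial function $g$ on $\N^2$ by
\[
  g(d\nu+r,\,h)=(q_r\nu+c_r,\ dh+r+1)\qquad(\nu,h\in\N,\ r\in R).
\]
The number $dh+r+1$ determines $h$ and $r$, after which $q_r\nu+c_r$ determines
$\nu$. So $g$ is injective, and no pair $(n,0)$ is in its image. Given $n$, we
write $(m_t,h_t)=g^t(n,0)$ whenever this is defined. Then $m_t=f^t(n)$, and an
induction on $t$ gives
\begin{equation}\label{eq:history}
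  h_t\geq t\qquad\text{and}\qquad g^t(n,h)=(m_t,\ h_t+d^th)
  \quad\text{for all }h\in\N .
\end{equation}

\paragraph{The identities.}
From now on, $\Sigma=\{a,b\}$, and the set of variables is
$X=\{a,b,x,z,y_1,y_2,y_3\}$. We use the abbreviation
\[
  F(w_1,w_2,w_3,w_4)=bbab\,w_1\,b\,w_2\,b\,w_3\,b\,w_4\,b .
\]
A \emph{configuration word} is a word over $\Sigma$ of the form
\[
  [i;m,k,h,l;j]=a^i\,F(a^m,a^k,a^h,a^l)\,a^j\qquad(i,m,k,h,l,j\in\N).
\]
It has exactly seven letters $b$ and represents the pair $(m,h)$. The block $a^k$
is a reserve of letters for the computation. When they are long, the blocks $a^k$
and $a^l$ keep $h$ out of the reach of $\LI$. The two outer blocks count the
steps.

Let $\pi=(axzy_1)^8y_2^9$. For $r\in R$, put $\alpha_r=x^da^r$,
$\beta_r=x^{q_r}a^{c_r}$ and $\gamma_r=z^da^{r+1}$, and define
\begin{align*}
  u_r&=F(\alpha_r,\ \pi\beta_r\gamma_ra^2,\ z,\ y_3^8),\\
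  v_r&=a\,F(\beta_r,\ \pi\alpha_rz,\ \gamma_r,\ y_3^8)\,a .
\end{align*}
Each variable occurs equally often in $u_r$ and in $v_r$. The variable $b$ occurs
seven times, and every other variable at least eight times. With
$\rho=(axzy_1y_2y_3)^\omega$, we consider the two finite sets
\[
  E=\{u_r=v_r\mid r\in R\}\qquad\text{and}\qquad
  E'=\{\rho u_r\rho=\rho v_r\rho\mid r\in R\}.
\]
A monoid that satisfies $E$ also satisfies $E'$.

The next two lemmata say that, on configuration words, the identities of $E$
perform the steps of $g$ and nothing else.

\begin{lemma}\label{lem:sound}
Let $r\in R$, let $\theta\colon X^*\to\Sigma^*$ be any morphism and let
$p,s\in\Sigma^*$. Suppose that $w=p\theta(u_r)s$ and $w'=p\theta(v_r)s$ are
distinct and that one of them is a configuration word. Then they have the form
\[
  w=[i;m,k,h,l;j]\quad\text{and}\quad w'=[i+1;m',k',h',l;j+1],
  \quad\text{with }g(m,h)=(m',h').
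\]
\end{lemma}

\begin{proof}
The words $w$ and $w'$ have the same number of letters $b$, which is therefore
seven. Hence $\theta$ sends every variable other than $b$ into $a^*$. If
$\theta(b)$ were also in $a^*$, then $\theta(u_r)$ and $\theta(v_r)$ would be the
same power of $a$, contrary to $w\neq w'$. So $\theta(b)$ contains exactly one
$b$, and $p,s\in a^*$.

The first two letters $b$ of a configuration word are adjacent, which forces
$\theta(b)=b$. The second and third are separated by a single $a$, which forces
$\theta(a)=a$. Write $\theta(x)=a^\nu$ and $\theta(z)=a^h$. Then $w$ and $w'$
have the stated form, with $m=d\nu+r$, $m'=q_r\nu+c_r$ and $h'=dh+r+1$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $g(m,h)=(m',h')$, let $r$ be the remainder of $m$ modulo $d$, and let $l$ be
a multiple of $8$. For every large enough $k$, there is a morphism
$\theta\colon X^*\to\Sigma^*$ that fixes $a$ and $b$, sends the other variables
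into $a^*$, and satisfies
\[
  \theta(u_r)=[0;m,k,h,l;0],\qquad
  \theta(v_r)=[1;m',\,k+m+h-m'-h'-2,\,h',l;1].
\]
\end{lemma}

\begin{proof}
Set $\theta(x)=a^{(m-r)/d}$, $\theta(z)=a^h$ and $\theta(y_3)=a^{l/8}$. The
length of $\theta(\pi\beta_r\gamma_ra^2)$ is then a constant plus
$8|\theta(y_1)|+9|\theta(y_2)|$. As $8$ and $9$ are coprime, it can be made equal
to any large enough $k$. The length of the reserve in $\theta(v_r)$ follows from
$|\theta(u_r)|=|\theta(v_r)|$.
\end{proof}

A computation that halts gives finite monoids satisfying $E$.

\begin{proposition}\label{prop:halt}
Let $n\in H$, and let $T$ be the largest $t$ for which $(m_t,h_t)$ is defined.
The syntactic monoids of
\begin{align*}
  K_n&=\{[t;m_t,k,h_t,l;t]\mid 0\leq t\leq T,\ k,l\in\N\},\\
  K'_n&=\{[i;m_t,k,h_t,l;j]\mid 0\leq t\leq T,\ i,j,k,l\in\N\}
\end{align*}
belong to $\J$ and satisfy $E$.
\end{proposition}

\begin{proof}
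A word has exactly seven letters $b$ if and only if it has $b^7$ but not $b^8$ as
a scattered subword. Such a word has eight blocks of letters $a$, possibly empty,
which we number from $0$ to $7$. Block $i$ has length at least $c$ if and only if
$b^ia^cb^{7-i}$ is a scattered subword. Both languages are finite unions of sets
obtained by prescribing the lengths of some blocks, so they are in $\Lang\J$ by
Simon's theorem.

To check~\eqref{eq:synt}, let $w=p\theta(u_r)s$ and $w'=p\theta(v_r)s$ be
distinct, with one of them in $K_n$. They have the form given by
Lemma~\ref{lem:sound}. If $w\in K_n$, then $(m,h)=(m_t,h_t)$ and $i=j=t$ for some
$t$. Since $g(m,h)$ is defined, we have $t<T$ and $(m',h')=(m_{t+1},h_{t+1})$, so
$w'\in K_n$. If $w'\in K_n$, then $(m',h')=(m_t,h_t)$ and $i+1=j+1=t$ for some
$t$. As $(m',h')$ is in the image of $g$, we have $t\geq1$. Injectivity gives
$(m,h)=(m_{t-1},h_{t-1})$, so $w\in K_n$. The argument for $K'_n$ is the same,
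without the conditions on $i$ and $j$.
\end{proof}

When the computation does not halt, the history grows until a finite monoid can
no longer keep track of it.

\begin{proposition}\label{prop:loop}
Let $n\notin H$. Let $\varphi\colon\Sigma^*\to N$ be a morphism to a finite
monoid, and let $e$ be a positive multiple of $8$ such that $\varphi(a^e)$ is
idempotent. Suppose either that $N$ satisfies $E$ and $i=0$, or that $N$
satisfies $E'$ and $i=e$. Then
\[
  \varphi([i;n,e,0,e;i])=\varphi([i;n,e,e,e;i]).
\]
\end{proposition}

\begin{proof}
For each morphism $\theta$ given by Lemma~\ref{lem:complete} and each $j\geq i$,
we have
\begin{equation}\label{eq:step}
  \varphi(a^j\theta(u_r)a^j)=\varphi(a^j\theta(v_r)a^j).
\end{equation}
This is clear in the first case. In the second, $\theta(axzy_1y_2y_3)$ is a
non-empty power of $a$, so $\widehat{\varphi\theta}(\rho)=\varphi(a^e)$. This
gives~\eqref{eq:step} for $j=e$, and hence for all $j\geq e$.

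Let $h\in\{0,e\}$ and let $k$ be a large multiple of $e$. We
apply~\eqref{eq:step} along the first $e$ steps of $g$ from $(n,h)$, which are
defined because $n\notin H$. At each step, the reserve differs from $k$ by an
amount independent of $k$, so Lemma~\ref{lem:complete} applies throughout if $k$
is large enough. By~\eqref{eq:history}, we obtain
\begin{equation}\label{eq:run}
  \varphi([i;n,k,h,e;i])=\varphi([i+e;\,m_e,\,k_h,\,h_e+d^eh,\,e;\,i+e]),
\end{equation}
where $k_h=k+n+h-m_e-h_e-d^eh-2e$. We may assume that $k_h\geq e$ for both values
of $h$.

For $j\geq e$, the element $\varphi(a^j)$ depends only on $j$ modulo $e$. Now
$k_0\equiv k_e\pmod e$, and $h_e\geq e$ by~\eqref{eq:history}. So the right-hand
side of~\eqref{eq:run} is the same for $h=0$ and for $h=e$. The left-hand sides
therefore agree, and we conclude using $\varphi(a^k)=\varphi(a^e)$.
\end{proof}

\section{Applications}
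\label{sec:applications}

We first apply the construction to the membership problem. Let $\V_E$ be the
variety of monoids defined by $E$. Both $\V_E$ and $\V_E\cap\J$ are finitely
based and decidable. In fact, a single word identity defines $\V_E$. To obtain
it, write the identities of $E$ over disjoint sets of variables and multiply them
side by side. Each of them is recovered by sending the other variables to $1$.

A finite semigroup is \emph{nilpotent} if it has a zero and no other idempotent.
We call a variety \emph{non-nilpotent} if some member of it is not nilpotent.

\begin{theorem}\label{thm:join}
Let $\V$ be a variety of monoids with $\V_E\cap\J\subseteq\V\subseteq\V_E$, and
let $\W\subseteq\LI$ be a non-nilpotent variety of semigroups. Then $\V\vee\W$ is
undecidable. In particular, $\V_E\vee\LI$ and $(\V_E\cap\J)\vee\LI$ are
undecidable.
\end{theorem}

\begin{proof}
For $n\in\N$, let
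\[
  L_n=\{[0;n,k,0,l;0]\mid k,l\in\N\}=bbab\,a^n\,b\,a^*\,bb\,a^*\,b .
\]
Its syntactic semigroup $S_n$ can be computed from $n$. We show that
$S_n\in\V\vee\W$ if and only if $n\in H$.

\step{The case $n\in H$.}
The idempotents of a semigroup in $\LI$ form its minimal ideal, which is a
rectangular band. If the semigroup is not nilpotent, this band is non-trivial. So
$\W$ contains a two-element semigroup $Z$ that is left zero or right zero.

The words of $K_n$ that begin with $b$ are those with $t=0$, and so are the words
that end with $b$. Thus
\[
  L_n=K_n\cap b\Sigma^*=K_n\cap\Sigma^*b .
\]
For a non-empty word $w$, it follows that $\eta_{L_n}(w)$ is determined by
$\eta_{K_n}(w)$ and the first letter of $w$. It is also determined by
$\eta_{K_n}(w)$ and the last letter of $w$. Hence $S_n$ divides
$\eta_{K_n}(\Sigma^*)\times Z$. The first factor is in $\V$ by
Proposition~\ref{prop:halt}, so $S_n\in\V\vee\W$.

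\step{The case $n\notin H$.}
Suppose that $S_n\in\V\vee\W$. Then $L_n\in\Lang{\V_E\vee\LI}$, so it has a
witness $(\mu,k)$ with $\mu$ a morphism to a monoid satisfying $E$. Choose a
multiple $e\geq k$ of $8$ such that $\mu(a^e)$ is idempotent. The words
$[0;n,e,0,e;0]\in L_n$ and $[0;n,e,e,e;0]\notin L_n$ have the same prefix and
suffix of length $k$. By Proposition~\ref{prop:loop}, they also have the same
image under $\mu$. This is a contradiction.
\end{proof}

\begin{corollary}
The variety $\V_E\vee\LI$ has no recursively enumerable basis of
$\omega$-identities.
\end{corollary}

\begin{proof}
Its members can be enumerated by listing the divisors of products. Such a basis
would let us enumerate its non-members too, and it would be decidable.
\end{proof}

The hypothesis on $\W$ in Theorem~\ref{thm:join} cannot be dropped, even for the
largest variety that it excludes. The proof of the following is in the appendix.

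\begin{proposition}\label{prop:nil}
Let $\mathbf N\subseteq\LI$ be the variety of all nilpotent semigroups. Then
$\V_E\vee\mathbf N$ is decidable.
\end{proposition}

Our second application concerns criterion~(A), and relies on the necessity of
cancellation proved in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:criterion}
No algorithm decides, given a finite set of $\omega$-identities, whether the
variety of monoids $\V$ that it defines satisfies criterion~(A), or equivalently
whether $\St{\V\vee\LI}=\EV$.
\end{theorem}

\begin{proof}
For $n\in\N$, put
\[
  \lambda_n=a^\omega F(a^n,a^\omega,\varepsilon,a^\omega)\,a^\omega
  \qquad\text{and}\qquad
  \lambda'_n=a^\omega F(a^n,a^\omega,a^\omega,a^\omega)\,a^\omega .
\]
Let $\V'$ be the variety defined by $E'$, and let $\V_n$ be the variety defined
by $E'$ together with $b\lambda_n=b\lambda'_n$. We show that $\V_n$ satisfies
criterion~(A) if and only if $n\notin H$.

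\step{The variety $\V'$ satisfies criterion~(A).}
It suffices to show that $cL$ and $Lc$ are in $\Lang{\V'}$ whenever
$L\in\Lang{\V'}(\Gamma)$ and $c\in\Gamma$. We treat $cL$, the other case being
symmetric. Let $r\in R$, let $\theta\colon X^*\to\Gamma^*$ be a morphism, and put
$w=\theta(axzy_1y_2y_3)$. We must check that $\rho u_r\rho$ and $\rho v_r\rho$
have the same value under $\eta_{cL}\theta$. If $w=\varepsilon$, this holds
because $\theta(u_r)=\theta(b)^7=\theta(v_r)$.

Otherwise, choose $e\geq1$ such that $\eta_L(w^e)$ and $\eta_{cL}(w^e)$ are
idempotent. For $p,s\in\Gamma^*$, the words
\[
  p\,w^{2e}\,\theta(u_r)\,w^e\,s\qquad\text{and}\qquad
  p\,w^{2e}\,\theta(v_r)\,w^e\,s
\]
have the same first letter. Deleting it leaves $p'w^e\theta(u_r)w^es$ and
$p'w^e\theta(v_r)w^es$, with the same word $p'$. These have the same image under
$\eta_L$, because the syntactic monoid of $L$ satisfies $E'$. So the two
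displayed words are both in $cL$ or both outside it. As $p$ and $s$ are
arbitrary, this is the required equality.

\step{The case $n\notin H$.}
By Proposition~\ref{prop:loop}, $\V'$ satisfies $\lambda_n=\lambda'_n$. Hence
$\V_n=\V'$, which satisfies criterion~(A).

\step{The case $n\in H$.}
Let $N$ be the syntactic monoid of $K'_n$. It satisfies $E'$ by
Proposition~\ref{prop:halt}. To see that it satisfies $b\lambda_n=b\lambda'_n$,
substitute words over $\Sigma$ for the variables $a$ and $b$. If one of these
words contains the letter $b$, then both sides are represented by words with at
least eight letters $b$, so both evaluate to the zero of $N$. If not, the
evaluation takes place in a commutative submonoid of $N$, and commutative monoids
satisfy $\lambda_n=\lambda'_n$. Thus $N\in\V_n$.

For every $e>\max_t h_t$, we have $[e;n,e,0,e;e]\in K'_n$ and
$[e;n,e,e,e;e]\notin K'_n$. So $N$ does not satisfy $\lambda_n=\lambda'_n$. The
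variety $\V_n$ is therefore not letter cancellative, and it fails criterion~(A)
by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

Among varieties of monoids, the operator $U$ computes the join with $\LI$ for
exactly the letter cancellative ones. Outside this class, a finitely based
variety can have a join with $\LI$ that has no finite basis, or one that is
undecidable. Moreover, the class cannot be recognised from a finite basis of
$\omega$-identities.

Two finer questions remain. The reduction in Theorem~\ref{thm:criterion} uses
$\omega$-powers, and we do not know whether criterion~(A) is decidable for finite
sets of word identities. Also, that reduction shows the criterion to be
$\Pi^0_1$-hard when $H$ comes from a universal machine, while item~3 of
Theorem~\ref{thm:main} places it in $\Pi^0_2$. We have not determined its exact
level.

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{lem:minsky}]
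A two-counter machine has states $0,\dots,Q-1$. Each state that is not halting
carries one instruction. The instruction either increments a counter and moves to
a given state, or tests a counter, decrements it if it is non-zero, and moves to
a state that depends on the outcome. By Minsky's
theorem~\cite[Chapter~14]{Minsky}, there is such a machine for which it is
undecidable whether it halts from a given configuration.

Encode the configuration with state $j$ and counter values $n_2,n_3$ by $QN+j$,
where $N=2^{n_2}3^{n_3}$. A step replaces $QN+j$ by $Q\kappa N+j'$, where $j'$ is
the next state. If the instruction acts on the counter attached to the prime
$p\in\{2,3\}$, then $\kappa=p$ for an increment, $\kappa=1/p$ for a test with
$p\mid N$, and $\kappa=1$ for a test with $p\nmid N$. So $\kappa$ and $j'$ depend
only on $j$ and on the remainder $\tau$ of $N$ modulo $6$.

Let $d=6Q$, and let $R$ consist of the numbers $r=Q\tau+j$ with $0\leq\tau<6$ and
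$j$ not halting. Put $q_r=6Q\kappa$ and $c_r=Q\kappa\tau+j'$. These are integers,
with $q_r\geq1$ and $c_r\geq0$. For $N=6\nu+\tau$, we have $QN+j=d\nu+r$ and
$Q\kappa N+j'=q_r\nu+c_r$. Thus the machine halts from a configuration if and
only if the code of that configuration lies in $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
A finite semigroup $S$ lies in a variety if and only if the finitely many
languages recognised by the evaluation morphism on the alphabet $S$ are languages
of that variety. It is thus enough to decide whether a regular language $L$ is in
$\Lang{\V_E\vee\mathbf N}$. The languages of $\mathbf N$ are the finite and the
cofinite ones. So the question is whether $L$ differs from some language of
$\Lang{\V_E}$ by finitely many words.

Call $(r,p,\theta,s)$ a \emph{violation} if exactly one of $p\theta(u_r)s$ and
$p\theta(v_r)s$ is in $L$. These two words always have the same length. If $L$
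differs from a language of $\Lang{\V_E}$ by finitely many words, this length is
bounded over all violations by~\eqref{eq:synt}, so there are finitely many
violations. Conversely, if there are finitely many, then removing from $L$ all
words up to some length leaves a regular language with no violation, and that
language is in $\Lang{\V_E}$.

Whether $(r,p,\theta,s)$ is a violation depends only on $r$ and on the images
under $\eta_L$ of $p$, of $s$ and of the words $\theta(\xi)$ for $\xi\in X$.
There are infinitely many violations if and only if some violating tuple of
images contains an element with infinite preimage under $\eta_L$. This can be
tested effectively.
\end{proof}

\end{document}
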